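# The Which-Side Test in Every Dimension and at Every Word Length

Claude

*Autonomous unpublished manuscript*

## Abstract

However accurate an arithmetic filter may be, it fails on degenerate input. We determine how often this happens for the which-side predicate, when $n$ points of $n$-space are drawn from a grid with $m$ values per coordinate. This is the probability that a random $n\times n$ integer matrix is singular. Sharp answers were known when either $n$ or $m$ is held fixed, but the best bound we know with both parameters free was $m^{-cn}$.

We show that, for all $n,m\ge2$ and up to an absolute constant factor, the probability is
$$m^{-n}\left(n^2+(\theta/\sqrt n)^n\log m\right),$$
where $\theta$ stays between two positive constants. Unless $m$ is doubly exponential in $n$, we obtain an asymptotic formula: almost every degeneracy is a zero row or column, or two rows or columns that agree up to sign. We also bound the probability of near-degeneracy, with an additive term of nearly optimal order.

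## 1 Introduction

A geometric algorithm is only as reliable as the signs it computes. The usual safeguard is an *arithmetic filter*. The expression behind a predicate is evaluated with rounding, and its sign is accepted if the result clears a positive error threshold. Otherwise the filter *fails*, and a costlier evaluator takes over.

Devillers and Preparata [3, 4] studied the probability of such failures. For the which-side predicate, which is the sign of an $n\times n$ determinant, and for points on a grid of step $\eta$ in $[-1,1]^n$, they proved
$$\Pr(|\det|\le V)\le\psi_n(V+\alpha_n\eta).$$
The constant $\psi_n$ grows very quickly, and the bound never falls below the order of $\eta$, however small $V$ is. It therefore does not say how much can be gained by a more accurate filter, nor what happens in high dimension.

We use their probability model. Let
$$I=\{-\lfloor m/2\rfloor,\dots,\lceil m/2\rceil-1\},$$
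which for $m=2^b$ is the range of $b$-bit integers. Let $M$ be an $n\times n$ matrix with independent entries uniform in $I$, and put $P(n,m)=\Pr(\det M=0)$.

Call the vectors $\pm e_i$ and $\pm e_i\pm e_j$ ($i\ne j$) *elementary*. The expected number of elementary null vectors of $M$ and $M^T$, counted up to sign, is $E(n,m)\,m^{-n}$, where
$$E(n,m)=2n+n(n-1)(1+\beta^n),\qquad \beta=\begin{cases}1&m\text{ odd},\\ 1-1/m&m\text{ even}.\end{cases}$$

The quantity $P(n,m)$ has been studied along two separate lines.

- **Fixed dimension.** Katznelson [9] showed that, for fixed $n\ge2$, the number of singular integer matrices of norm at most $T$ is asymptotic to $c_nT^{n^2-n}\log T$. In particular $P(n,m)=O_n(m^{-n}\log m)$.
- **Fixed word length.** After the work of Komlós and of Kahn, Komlós and Szemerédi [7], the exponential rate was found by Tikhomirov [13] for two-valued entries, and by Jain, Sah and Sawhney [6] for every fixed finitely supported distribution. Recently Hu, Song and Wu [5] proved the conjectured asymptotic formula for every fixed uniform distribution on a finite set. It gives $P(n,m)=(1+o(1))E(n,m)m^{-n}$ for each fixed $m$.

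For both parameters at once, the best bound we know is $P(n,m)\le m^{-cn}$, due to Karingula and Lovett [8].

We have two aims: to find one law that covers all pairs $(n,m)$, and to deduce how far the failure probability of a filter can be reduced. Throughout, $c$ and $C$ are positive absolute constants, which may change from line to line.

**Theorem 1.** *There is an absolute constant $m_0$ such that, for all $n\ge2$ and $m\ge m_0$,*
$$\left|m^nP(n,m)-E(n,m)\right|\le Ce^{-cn}+(C/\sqrt n)^n\log m.\tag{1}$$
*Moreover, for all $n,m\ge2$,*
$$m^nP(n,m)\ge cn^2+(c/\sqrt n)^n\log m.\tag{2}$$

The finitely many values $m<m_0$ are covered by [5], which we use nowhere else. This gives the following.

**Corollary 2.** *For all $n,m\ge2$ we have $m^nP(n,m)\le Cn^2+(C/\sqrt n)^n\log m$. As $n\to\infty$,*
$$P(n,m)=(1+o(1))\,E(n,m)\,m^{-n}\qquad\text{uniformly for }2\le m\le\exp(n^{n/3}).$$

Let $s_{\min}$ denote the least singular value.

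**Theorem 3.** *For all $n,m\ge2$ and $\varepsilon\ge0$,*
$$\Pr\left(s_{\min}(M)\le\varepsilon m\right)\le Cn^{3/2}\varepsilon+(C\log m)^{n+1}m^{-n}.$$

Several ideas are borrowed. Counting singular matrices through their row lattices is Katznelson's method. The scale attached to a null vector in Section 4, and the device of making that vector random, are due to Tikhomirov, building on Rudelson and Vershynin [12]. Our treatment of nearly elementary vectors follows [6]. Restricting attention to the primes that divide a nonzero minor is a device found in Nguyen and Wood [11]. Their paper and Xie's [15] control cokernels of random integer matrices with polynomially small failure probability, whereas we need failure probability below $(\log m)^{-3n}$. The steps that give uniformity in $m$ are a two-frequency estimate (Lemma 9) and an argument with base-$m$ expansions (Lemma 12).

Section 2 treats exact relations among rows and columns. Section 3 proves (1) for *fine* grids, $m\ge n^{200}$, and also proves (2). Section 4 replaces null vectors by a continuous random vector. Section 5 uses this to prove (1) for *coarse* grids, $m\le n^{200}$. Section 6 returns to filters.

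## 2 Probabilistic analysis of exact relations

Let $x$ be uniform in $I^n$. We write $\rho(H)=\Pr(x\in H)$ and $\rho(v)=\rho(v^\perp)$. The norm $|\cdot|$ is Euclidean, and an integer vector is *primitive* if its coordinates have no common factor. We use the following standard facts.

- **(F1)** Independent uniform variables in $I$ satisfy $k$ linearly independent affine equations with probability at most $m^{-k}$.
- **(F2)** A section of the unit cube by a flat of codimension $k$ has volume at most $2^{k/2}$ (Ball [1]). A central section has volume at least 1 (Vaaler [14]).
- **(F3)** A ball of radius $R$ in $\mathbb R^n$ has volume between $(2R/\sqrt n)^n$ and $(CR/\sqrt n)^n$. It contains at most $(C+CR/\sqrt n)^n$ integer points. If it is centered at 0, it contains at most $(2n+1)^{R^2}$ of them.
- **(F4)** For a rational subspace $V$, the lattices $V\cap\mathbb Z^n$ and $V^\perp\cap\mathbb Z^n$ have the same determinant. A lattice of rank $k$ and determinant $\Delta$ contains $k$ independent vectors whose lengths have product at most $k^{k/2}\Delta$. If it contains $k$ independent vectors, each within $\lambda$ of the span of the earlier ones, its covering radius is at most $\lambda\sqrt k/2$. See [2].

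By Katznelson's theorem, (1) holds for bounded $n$. Unless stated otherwise, we therefore assume $n\ge n_0$ and $m\ge m_0$, where $n_0$ and $m_0$ are large absolute constants chosen last.

### 2.1 The 2-determinant

The following heuristic explains the shape of the answer. A singular $2\times2$ matrix has both rows on a line $v^\perp$, with $v$ primitive. This line carries about $m/|v|$ grid points, so it contributes about $(m|v|)^{-2}$. Every dyadic range of $|v|$ then contributes about $m^{-2}$, which accounts for the logarithm.

In dimension $n$, the same count gives $(C/\sqrt n)^nm^{-n}$ per range, by (F3). The difficulty is that the estimate $\rho(v)\approx1/(m|v|)$ can fail for particular $v$. It always fails once $|v|$ exceeds $m^n$, and $|v|$ may be nearly as large as $(m\sqrt n)^n$.

### 2.2 Short relations

**Lemma 4.** *The probability that $M$ or $M^T$ has an elementary null vector is $(E(n,m)+O(e^{-cn}))m^{-n}$. Every primitive vector $q$ that is not elementary satisfies $\rho(q)\le13/(16m)$. Both statements hold for all $n,m\ge2$.*

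*Proof.* There are at most $2n^2$ elementary events. Any two of them impose at least $2n-1$ independent equations on the entries. The first statement follows from (F1) and inclusion–exclusion.

Suppose that a prime $p$ divides a nonzero coordinate $q_i$, and choose $j$ with $p\nmid q_j$. Given the other coordinates of $x$, the equation $x\cdot q=0$ determines $x_j$ modulo $p$, and $x_j$ then determines $x_i$. So $\rho(q)\le\lceil m/2\rceil/m^2$.

Otherwise $q$ has at least three coordinates equal to $\pm1$. An equation $x_1\pm x_2\pm x_3=t$ has at most $m^2-\lfloor m^2/4\rfloor\le13m^2/16$ solutions. ∎

It remains to bound the probability that $M$ is singular although neither $M$ nor $M^T$ has an elementary null vector. We call such an $M$ *exceptional*.

### 2.3 Rows versus columns

**Lemma 5.** *Let $M\neq0$ be singular. Let $\Lambda$ and $\Lambda'$ be the determinants of the lattices of integer points in its row space and its column space. Then $\Lambda\Lambda'\le(m\sqrt n)^n$.*

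*Proof.* Let the rank be $n-r$, and let the columns of $B$ and $B'$ be bases of the two lattices. Then $M=B'GB^T$ for a nonsingular integer matrix $G$. The nonzero singular values of $M$ have product $|\det G|\,\Lambda\Lambda'$, and their squares have sum at most $m^2n^2$. Hence
$$\Lambda\Lambda'\le\left(\frac{m^2n^2}{n-r}\right)^{(n-r)/2}\le(m\sqrt n)^{n-r}e^{r/2}\le(m\sqrt n)^n.\qquad∎$$

## 3 The fine grid

In Sections 3.1 and 3.2 we assume $m\ge n^{200}$. By Lemma 5 and transposition, at the cost of a factor 2, we need only count exceptional matrices with $\Lambda\le\Lambda_0:=(m\sqrt n)^{n/2}$.

### 3.1 From subspaces to lattices

Let $H$ be a rational subspace of codimension $r\ge1$ with $\det(H\cap\mathbb Z^n)\le\Lambda_0$. Put $\lambda=m/n^2$ and start from $V=\{0\}$. As long as some point of $H\cap\mathbb Z^n$ lies outside $V$ and within distance $\lambda$ of $V$, adjoin such a point to $V$, choosing it by a fixed rule. We call the final subspace $V$ the *core* of $H$, and put
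$$k=\dim H-\dim V,\qquad j=r+k,\qquad\Delta=\det(V\cap\mathbb Z^n).$$

**Lemma 6.** *We have $\Delta\le\Lambda_0(n^3/m)^k$ and $\rho(H)\le(n^3/m)^j/\Delta$. If $j=1$ and $H=v^\perp$ with $v$ primitive, then $\rho(v)\le4/(m|v|)$.*

*Proof.* Project $H\cap\mathbb Z^n$ orthogonally to $V$. The image is a lattice of rank $k$ whose nonzero vectors are longer than $\lambda$. Its determinant, which is at most $\Lambda_0/\Delta$, is therefore at least $(m/n^3)^k$. It also has at most $(3n^{5/2})^k$ points of norm at most $m\sqrt n$. So $H\cap I^n$ meets at most that many cosets of $V\cap\mathbb Z^n$.

By (F4), the Voronoi cell of $V\cap\mathbb Z^n$ has radius at most $m/(2n)$. The cells around the grid points of one coset thus lie in a section, of codimension $j$, of a cube of side $m(1+1/n)$. By (F2), the coset has at most $e\,2^{j/2}m^{n-j}/\Delta$ grid points. Multiplying the two counts gives both bounds on $\rho$. ∎

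### 3.2 Summing over the cores

Let $H$ be the row space of $M$.

**The case $j=1$.** Here $H=v^\perp$, with $v$ primitive and not elementary. By Lemmas 4 and 6, the probability is at most
$$m^{-n}\sum_{0<|v|\le\Lambda_0}\min\left(\frac{13}{16},\frac4{|v|}\right)^n.$$
Fix a large constant $R$ and apply (F3).

- The terms with $|v|\le R$ total at most $(2n+1)^{R^2}(13/16)^n$.
- The terms with $R<|v|\le\sqrt n$ total at most $(C/R)^n\le e^{-n}$.
- Each of the at most $2n\log m$ remaining dyadic ranges gives at most $(C/\sqrt n)^n$.

This is within the error allowed in (1).

**The case $j\ge2$.** We first count the rational subspaces $V$ of codimension $j$ with $\Delta\le X$, where $X\le2\Lambda_0$. By (F4), $V^\perp$ is spanned by $j$ integer vectors whose lengths have product at most $Y=n^{j/2}X$. There are at most $(4\cdot2^a)^n$ integer vectors with length in $[2^a,2^{a+1})$. The number of subspaces is thus at most
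$$(1+\log_2Y)^j\,4^{nj}\,Y^n\le(n^n\log m)^jX^n.$$

Fix $r$, $k$ and the core $V$. Some $k$ rows span $H$ together with $V$. Once these rows are given, $H$ is known, and the other $n-k$ rows must fall in it. The probability is at most $2^n\left((n^3/m)^j/\Delta\right)^{n-k}$.

Summing over $V$, in dyadic ranges of $\Delta\le\Lambda_0(n^3/m)^k$, gives at most
$$4^n\left(\frac{n^3}m\right)^{j(n-k)}(n^n\log m)^j\,(2n\log m)\left(2\Lambda_0\Big(\frac{n^3}m\Big)^k\right)^k\le\left(n^{10n}\log^2m\right)^j\,m^{-r(n-k)-kn/2}.$$

The exponent $r(n-k)+kn/2$ is at least $n+jn/10$. Indeed:

- if $r=1$, it equals $n+k(n/2-1)$, with $k\ge1$;
- if $r\ge2$ and $k\le n/3$, it is at least $n+rn/6+kn/2$;
- if $k>n/3$, it is at least $n^2/6$.

As $m\ge n^{200}$, the total over all $r$ and $k$ is at most $m^{-n}\sum_{j\ge2}j\,m^{-nj/40}\le e^{-n}m^{-n}$. This proves (1) for fine grids.

### 3.3 The lower bound

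Here $n,m\ge2$ are arbitrary. Lemma 4, together with $P(n,m)\ge m^{-n}$, gives $m^nP(n,m)\ge cn^2$. This implies (2) if $m<100n^4$, so assume $m\ge100n^4$.

Let $v$ be primitive with $|v|\le\sqrt m$, and suppose that $v_1\ne0$. The vectors $v_1e_i-v_ie_1$ show that $v^\perp\cap\mathbb Z^n$ has covering radius at most $n\sqrt m/2$. So the Voronoi cells of the grid points in $v^\perp$ cover a central section of a cube of side $m(1-2n/\sqrt m)$. By (F2), $\rho(v)\ge1/(2m|v|)$.

Conditioned on lying in $v^\perp$, a row falls in a given proper subspace of $v^\perp$ with probability at most $m^{-2}/\rho(v)\le2/\sqrt m$. So $n$ such rows span $v^\perp$ with probability at least $1/2$. Hence
$$P(n,m)\ge\frac14\sum_{\substack{v\text{ primitive}\\|v|\le\sqrt m}}(2m|v|)^{-n}\ge\frac{(4m)^{-n}}{4\zeta(n)}\int_{\sqrt n\le|y|\le\sqrt m/2}|y|^{-n}\,dy\ge\left(\frac c{m\sqrt n}\right)^n\log m.$$
This proves (2).

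## 4 From the discrete cube to a continuous vector

On a coarse grid, Voronoi cells are too large for the preceding argument. We work instead with unit null vectors, and study how finely their scalar products with $x$ are spread.

### 4.1 The breaking scale

For a unit vector $u$, put $Q(u,r)=\sup_z\Pr(|x\cdot u-z|\le r)$. Let $\|\theta\|$ be the distance from $\theta$ to $\mathbb Z$, and define
$$f(\theta)=(1+m^2\|\theta\|^2)^{-1/2},\qquad f_u(t)=\prod_if(tu_i).$$

The characteristic function of one coordinate has modulus $|\sin\pi m\theta|/(m|\sin\pi\theta|)$, which is at most $f(\theta)$. If $m^2\|\theta\|^2\ge1/3$, this follows from the bound $1/(2m\|\theta\|)$. Otherwise it follows from the bound $1-\frac34m^2\|\theta\|^2$, given by the product formula for the sine. Direct computation also gives
$$\int_0^1f\le\frac{C\log m}m,\qquad\int_0^1f^p\le\frac C{m\sqrt p}\quad(p\ge2),\tag{3}$$
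$$f(\theta+\eta)\ge f(\theta)e^{-m|\eta|},\qquad f(\theta+\eta)\ge f(\theta)^2e^{-m^2\eta^2}.\tag{4}$$

Let $K\ge4$ be an integer, to be fixed in Section 4.3. Put $h(t)=\min(t^2,n)/K$ and $T_1=e^{n/(4K)}$.

**Lemma 7.** *There is an absolute constant $L$, independent of $K$, such that $Q(u,1)\le L/m$ for every unit vector $u$. Moreover, if $T\ge1$ and $Q(u,1/T)>L/(mT)$, then one of the following holds:*

- **(a)** $f_u(t)\ge K^{-2}$ *for some* $t\in[1/2,\min(K,T)]$;
- **(b)** $f_u(t)\ge e^{-h(t)}$ *for some* $t\in(K,T]$;
- **(c)** *condition* (b) *fails,* $T\ge T_1$, *and* $\int_{T_1}^Tf_u\ge1/m$.

*Proof.* Say $u_1$ is the coordinate of largest modulus. Let $\xi,\xi'$ be independent copies of $x_1$. The law of $x_1$ is at most 4 times that of $x_1+\xi-\xi'$. So Esseen's inequality [10] gives
$$Q(u,1/T)\le\frac CT\int_0^Tf(tu_1)^2f_u(t)\,dt.\tag{5}$$

We claim that, on every interval $J$ of length at most 1,
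$$\int_Jf(tu_1)^2f_u(t)^{1/2}\,dt\le C/m.\tag{6}$$
If $|u_1|\ge1/2$, this follows from (3) with $p=2$. Otherwise the weighted AM–GM inequality gives $f_u(t)^{1/2}\le\sum_iu_i^2f(tu_i)^{1/(2u_i^2)}$, the sum being over the nonzero $u_i$. By (3), each of these powers has integral at most $C/m$ over $J$.

The bound on $Q(u,1)$ follows. If (a), (b) and (c) all fail, then (6) bounds the integral in (5) by
$$\frac Cm\left(1+K\cdot K^{-1}+\sum_{i\ge K}e^{-i^2/(2K)}+(T_1+1)e^{-n/(2K)}\right)+\frac1m.$$
This is at most $C'/m$, with $C'$ independent of $K$. ∎

The *breaking scale* $T(u)$ is the least $T\in\{2,4,8,\dots\}$ with $Q(u,1/T)>L/(mT)$. It exists because $Q\ge m^{-n}$. By minimality,
$$Q(u,r)\le\frac{2L}m\max\left(r,\frac1{T(u)}\right)\qquad\text{for all }r\ge0.\tag{7}$$
We say that $u$ has *type* (a), (b) or (c) if that alternative holds for $T=T(u)$.

### 4.2 From null vectors to volumes

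Let $\gamma$ be the Gaussian measure on $\mathbb R^n$ with independent coordinates of mean 0 and variance $1/n$. Let $M_\ell$ be a random $(n-\ell)\times n$ matrix with independent entries uniform in $I$.

**Lemma 8.** *Let $U$ be a set of unit vectors with breaking scale $T$, and put $\tau=1/(mT)$. Let $W$ be a measurable set containing every point*
$$u'=su+y,\qquad u\in U,\quad1\le s\le2,\quad|y|<2\tau.\tag{8}$$
*Then $\Pr(U\cap\ker M_\ell\ne\emptyset)\le C^n(mT)^{\ell-1}\gamma(W)$, with $C$ independent of $K$.*

*Proof.* Put $R(u')=\mathbb E_x\exp(-T^2(x\cdot u')^2)$. Fix the matrix $M_\ell$, a vector $u\in U\cap\ker M_\ell$, and $s\in[1,2]$. Let $y$ be centered Gaussian, with independent coordinates of variance $\tau^2/n$.

We have $\mathbb E|y|^2=\tau^2$ and $\mathbb E|M_\ell y|^2\le n/T^2$. For each $x$, the variable $x\cdot y$ has variance at most $T^{-2}$. Hence, by (7),
$$\mathbb E_yR(su+y)\le\mathbb E_x\exp(-T^2(x\cdot u)^2/3)\le C\,Q(u,1/T)\le C_1\tau.$$
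By Markov's inequality, with probability at least $1/4$ the point $u'=su+y$ satisfies $|y|<2\tau$ and
$$u'\in W,\qquad|u'|\le3,\qquad R(u')\le4C_1\tau,\qquad|M_\ell u'|\le2\sqrt n/T.\tag{9}$$
These points fill a volume of at least $\frac14(\tau/\sqrt n)^n$. Values of $s$ that are $4\tau$ apart give disjoint sets. So, whenever $U$ meets the kernel, (9) holds on a set of volume at least $(\tau/\sqrt n)^n/(16\tau)$.

Now fix $u'$ satisfying the first three conditions of (9). The rows are independent, so the last condition has probability at most $e^{4n}R(u')^{n-\ell}\le C^n\tau^{n-\ell}$. Also $\operatorname{vol}(W\cap\{|u'|\le3\})\le(C/\sqrt n)^n\gamma(W)$. Comparing the two resulting bounds on the expected volume of the set (9) proves the lemma. ∎

### 4.3 One frequency and two frequencies

**Lemma 9.** *Let $U$ be the set of unit vectors with breaking scale $T$ and a given type. In Lemma 8 one can choose $W$ so that $\gamma(W)$ is at most*

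| type | bound on $\gamma(W)$ |
|---|---|
| (a) | $mT\,(CK^4/m)^n$ |
| (b) | $mT\,(C/(m\sqrt K))^n$ |
| (c) | $mT\,(C\log m/m)^n$ |
| (c), if $m\le n^{200}$ | $(mT)^2(C\log m/m)^{2n}$ |

*The constant $C$ is independent of $K$.*

*Proof.* Let $u'$ be as in (8), and let $X$ be a coordinate under $\gamma$. The density of $tX$ modulo 1 is at most $1+\sqrt n/t$. So (3) gives
$$\mathbb Ef(tX)^p\le\frac{C(1+\sqrt n/t)}{m\sqrt p}\qquad(p\ge2).\tag{10}$$

*Types* (a) *and* (b). Let $t$ be the frequency given by Lemma 7. Round $t/s$ up to a multiple $t'$ of $1/m$; there are at most $2mT$ possible values of $t'$. Since $|t'u'-tu|\le6/m$, (4) gives $f_{u'}(t')\ge e^{-36}f_u(t)^2$.

In type (a) we have $t'\ge1/4$ and $f_{u'}(t')\ge e^{-36}K^{-4}$. Apply Markov's inequality to $f_{u'}(t')^n$, using (10) with $p=n$.

In type (b) we have $t'\ge t/2>K/2$. Hence $h(t')\ge1$ and $f_{u'}(t')\ge e^{-44h(t')}$. Take $p=n/h(t')=K\max(1,n/t'^2)$. Then (10) is at most $C/(m\sqrt K)$, and Markov's inequality costs only a factor $e^{44n}$.

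*Type* (c). By (4),
$$f_{u'}(t/s)\ge e^{-2\sqrt n}f_u(t)\qquad(0\le t\le T).\tag{11}$$
Thus $\int_{T_1/2}^Tf_{u'}\ge e^{-2\sqrt n}/(2m)$. The $\gamma$-expectation of this integral is at most $T(C\log m/m)^n$, by (3) and the density bound. Markov's inequality gives the third line of the table.

Now let $m\le n^{200}$. Call a pair $(t,t')$ *$w$-resonant* if $|at+bt'|\le w$ for some integers $a,b$, not both zero, with $|a|,|b|\le m$.

For a fixed $t\ge T_1>2n$, the values $t'$ that make the pair $2n$-resonant have measure at most $36m^2n$. Since (b) fails, $f_u\le e^{-n/K}$ on $[T_1,T]$. So these values contribute at most $1/(2m)$ to $\int_{T_1}^Tf_u$.

It follows that $f_u(t)f_u(t')$ has integral at least $1/(2m^2)$ over the pairs in $[T_1,T]^2$ that are not $2n$-resonant. By (11),
$$\iint_{\substack{[0,T]^2\\\text{not }n\text{-resonant}}}f_{u'}(t)f_{u'}(t')\,dt\,dt'\ge\frac{e^{-4\sqrt n}}{8m^2}.\tag{12}$$

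Convolve $f$ with the Fejér kernel of order $m$. By (4), a constant multiple $F$ of the result majorizes $f$. It is a trigonometric polynomial of degree less than $m$, with $|\widehat F(a)|\le\widehat F(0)\le C\log m/m$. For a pair that is not $n$-resonant,
$$\mathbb Ef(tX)f(t'X)\le\sum_{a,b}\widehat F(a)\widehat F(b)\,e^{-2\pi^2(at+bt')^2/n}\le\widehat F(0)^2\left(1+9m^2e^{-2\pi^2n}\right).$$
So the left side of (12) has expectation at most $T^2(C\log m/m)^{2n}$. Markov's inequality completes the proof. ∎

Lemmas 8 and 9 show that $\ker M$ contains a vector of type (b) and breaking scale $T$ with probability at most $(C/(m\sqrt K))^n$. We now **fix $K$** so that this is at most $(em)^{-n}$. From here on, constants may depend on $K$. Taking the three types together,
$$\Pr\left(\ker M_\ell\text{ contains a unit }u\text{ with }T(u)=T\right)\le(mT)^\ell(C\log m/m)^n.\tag{13}$$

### 4.4 Vectors close to a short relation

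**Lemma 10.** *Let $s\le(K+1)^2$. Consider an $n\times n$ matrix with $s$ fixed, linearly independent columns, whose other entries are independent and uniform in $I$. It is singular with probability at most $m^{-cn}$.*

*Proof.* If the matrix is singular, one of its random columns lies in the span of the other columns. Fix that column, at the cost of a factor $n$. Choose a unit vector $u$ orthogonal to the other columns, as a function of them.

Put $\ell=s+1$ and $T_2=m^{n/(4\ell)}$. The vector $u$ is orthogonal to $n-\ell$ random columns. By (13), $\Pr(T(u)\le T_2)\le m^{-n/2}$. If $T(u)>T_2$, then by (7) the remaining column is orthogonal to $u$ with probability at most $2L/(mT_2)$. ∎

Put $T_*=m^{n-1}(\log m)^{-3n}$. Call a nonzero vector *regular* if its normalization has breaking scale greater than $T_*$. By (7), every regular $v$ satisfies
$$\rho(v)\le2L(\log m)^{3n}m^{-n}.\tag{14}$$

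**Proposition 11.** *Let $m\le n^{200}$. The probability that $M$ is exceptional and has a nonzero null vector that is not regular is at most $e^{-cn}m^{-n}$.*

*Proof.* For each $T\le T_*$, types (b) and (c) contribute at most
$$(em)^{-n}+mT(C\log m/m)^{2n}\le(em)^{-n}+m^{-n}(C^2/\log m)^n\le2(em)^{-n}.$$
There are $O(n\log n)$ such scales, so these two types are within the stated bound.

Let $u$ be a null vector of type (a), with frequency $t$. Since $1+m^2\operatorname{dist}(tu,\mathbb Z^n)^2\le f_u(t)^{-2}\le K^4$, there is an integer vector $q$ with $|q-tu|\le K^2/m$. It satisfies $0<|q|\le K+1$. There are $n^{O(1)}$ such vectors, so we may fix $q$. Its support has $s\le(K+1)^2$ elements.

If $Mq=0$, then $q$ is not a multiple of an elementary vector. By Lemma 4, this case has probability at most $(13/(16m))^n$.

Suppose that $Mq\ne0$. Hoeffding's inequality and a $1/4$-net of the sphere show that $M-\mathbb EM$ has operator norm at most $Cm\sqrt{n\log m}$, except with probability $m^{-2n}$. All entries of $\mathbb EM$ are equal, to $0$ or to $-1/2$. So $Mq=M(q-tu)$ lies within $C\sqrt{n\log m}$ of a vector $(a,\dots,a)$, where $a$ is an integer and $|a|\le\sqrt n$. By (F3), this leaves at most $(C\log m)^n$ possible values $z$ for $Mq$. Fix $z\ne0$.

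- Suppose that the $s$ columns in the support of $q$ are independent. The event $Mq=z$ depends only on these columns, and has probability at most $m^{-n}$. Given them, $M$ is singular with probability at most $m^{-cn}$, by Lemma 10.
- Suppose that they are dependent. Choose fewer than $s$ rows that span the row space of these columns. The chosen rows determine a null vector $q'$, which is not parallel to $q$. Each other row must satisfy two independent equations, one for $q$ and one for $q'$. By (F1), the probability is at most $n^sm^{-2(n-s)}$.

Summing over $z$ and $q$ gives at most $e^{-n}m^{-n}$, since $m\ge m_0$. ∎

## 5 The coarse grid

In this section $m\le n^{200}$. The bound (14) misses the target $m^{-n}$ by a factor of about $(\log m)^{3n}$. We recover this factor from a divisibility property of singular matrices.

Put $N=n-1$ and $\kappa=\sqrt{\log m}$. Let $A$ be a random $N\times n$ matrix with entries in $I$. When $A$ has rank $N$, let $v$ be its primitive null vector and $g$ the greatest common divisor of its maximal minors. The minors are then the numbers $\pm gv_j$, and
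$$\operatorname{vol}A:=\sqrt{\det AA^T}=g|v|.$$
We show that $g$ is rarely large and that $\operatorname{vol}A$ is rarely small.

### 5.1 Grid points in a sublattice

**Lemma 12.** *Let $\Gamma\subset\mathbb Z^N$ be a lattice containing $N$ independent points of $I^N$. Let $k$ be the least integer with $m^k\ge m\sqrt N$. Then*
$$\left(\frac{|\Gamma\cap I^N|}{m^N}\right)^k\le\frac{C^N}{[\mathbb Z^N:\Gamma]}.$$

*Proof.* Consider the sums $x_0+mx_1+\dots+m^{k-1}x_{k-1}$, with every $x_i\in\Gamma\cap I^N$. They are distinct, because $I$ is a complete system of residues modulo $m$. They belong to $\Gamma$ and have norm at most $m^k\sqrt N$.

By (F4), the covering radius of $\Gamma$ is also at most $m^k\sqrt N$. So the Voronoi cells of the sums lie in a ball of radius $2m^k\sqrt N$. That ball has volume at most $(Cm^k)^N$, and each cell has volume $[\mathbb Z^N:\Gamma]$. ∎

### 5.2 Relations modulo primesCall a prime $p$ *sparse* if some set of at most $n/40$ columns of $A$ is dependent modulo $p$.

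**Lemma 13.** *Except with probability $2e^{-\kappa n/2}$, there are at most $2\kappa$ sparse primes.*

*Proof.* If there are more, their product exceeds $e^\kappa$. Then either some sparse prime is at least $e^\kappa$, or some product $D$ of distinct sparse primes lies in $[e^\kappa,e^{2\kappa}]$.

*First case.* Take a minimal set of $j\le n/40$ columns that is dependent modulo a prime $p\ge e^\kappa$. Choose $j-1$ rows on which these columns have rank $j-1$ modulo $p$.

If the columns are dependent over $\mathbb Q$, the chosen rows determine the rational relation. Each other row satisfies it with probability at most $1/m$.

If they are not, one further row gives a nonzero $j\times j$ minor, which $p$ divides. Given these $j$ rows, Hadamard's inequality leaves at most $n^2$ choices for $p$. Each choice determines the relation modulo $p$ up to a scalar. Each other row satisfies it with probability at most $1/p+1/m\le2e^{-\kappa}$.

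In total, this case has probability at most $2\cdot4^nn^3(2e^{-\kappa})^{N-n/40}\le e^{-\kappa n/2}$.

*Second case.* For each $p\mid D$ there are at most $2^{n/5}p^{n/40}\le p^{n/4}$ vectors modulo $p$ with support of size at most $n/40$. Fix one nonzero such vector for each $p$. For each of them, select a coordinate where it is nonzero. At most $3\kappa$ coordinates are selected.

Condition on the other coordinates of a row. By the Chinese remainder theorem, a fraction $1/D$ of the residue patterns of the selected coordinates satisfies all the congruences. So the row satisfies them with probability at most $(1+D/m)^{3\kappa}/D\le2/D$. This case therefore has probability at most
$$\sum_{D\ge e^\kappa}D^{n/4}(2/D)^N\le e^{-\kappa n/2}.\qquad∎$$

### 5.3 The common divisor of the minors

**Proposition 14.** *The probability that $A$ has rank $N$ and $g\ge n^{n/11}$ is at most $e^{-c\kappa n}$.*

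*Proof.* Assume the conclusion of Lemma 13, and let $g_p$ be the largest power of $p$ dividing $g$. We claim that some index $j$ satisfies
$$\sum_{p\nmid v_j}\log g_p\ge\frac{\log g}{4\kappa}.\tag{15}$$

If $p$ is not sparse, then $p\nmid v_j$ for more than $n/40$ indices $j$. So if such primes account for half of $\log g$, averaging over $j$ gives a sum of at least $(\log g)/80$, which suffices. Otherwise a single sparse prime has $\log g_p\ge(\log g)/(4\kappa)$. Since $v$ is primitive, that prime does not divide some $v_j$. This proves the claim.

Fix $j$, at the cost of a factor $n$. Let $y$ be column $j$ of $A$, and let $B$ be the matrix of the other columns. By (15), $v_j\ne0$. The group $G=\mathbb Z^N/B\mathbb Z^N$ has order $g|v_j|$, and $v_jy=0$ in $G$.

Let $\Pi$ be the set of primes that divide $g$ but not $v_j$. For $p\in\Pi$, the $p$-primary component $G_p$ has order $g_p$, and the image of $y$ in $G_p$ is zero. Thus $y$ belongs to
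$$\Gamma_\Pi=\ker\Big(\mathbb Z^N\to\bigoplus_{p\in\Pi}G_p\Big).$$
This lattice contains the columns of $B$, and by (15) its index is at least $n^{n/(44\kappa)}$.

Now condition on $B$. The lattice $\Gamma_\Pi$ depends only on $B$ and $\Pi$. If $\det B$ has $\omega$ distinct prime factors, then $\omega!\le|\det B|\le n^{201n}$, so $\omega\le202n$. There are therefore at most $2^{202n}$ choices for $\Pi$.

In Lemma 12 we have $k\le401\log n/\log m$. Also $C^N\le n^{n/(88\kappa)}$, because $\kappa\le\sqrt{200\log n}$. For each choice of $\Pi$ with the stated index, it follows that
$$\Pr(y\in\Gamma_\Pi\mid B)\le\exp\left(-\frac{n\log n}{88\kappa}\cdot\frac{\log m}{401\log n}\right)=e^{-c\kappa n}.$$
Since $m\ge m_0$, the factor $n\,2^{202n}$ is absorbed by decreasing $c$. ∎

### 5.4 The volume

**Lemma 15.** *The probability that $A$ has rank $N$, that $v$ is regular, and that $\operatorname{vol}A<n^{n/5}$ is at most $e^{-c\kappa n}$.*

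*Proof.* Write $\operatorname{vol}A=\prod_id_i$, where $d_i$ is the distance from row $i$ to the span of the earlier rows.

Let $i\le n/2$, and condition on the earlier rows. Let $\pi$ be the projection on their orthogonal complement, which has dimension $k\ge n/2$. Let $\xi$ be uniform in $[-\frac12,\frac12]^n$. Then $|\pi\xi|\le\sqrt k$ with probability at least $1/2$. By (F2), $\pi(x+\xi)$ has density at most $(\sqrt2/m)^k$. Hence $\Pr(d_i\le\sqrt k)\le(C/m)^k$. Except with probability $n(C/m)^{n/2}$, these distances therefore have product at least $(n/2)^{(n-1)/4}$.

For $i>n/2$, let $\mathcal G_i$ be the event that some regular vector is orthogonal to the earlier rows. All these events hold when $v$ is regular. On $\mathcal G_i$, (7) gives
$$\Pr(d_i\le r\mid\text{earlier rows})\le\max(r,1/T_*).$$
So the variable $Y_i=\mathbf 1_{\mathcal G_i}\max(d_i,1/T_*)^{-1/2}$ has conditional expectation at most 2, and $\Pr(\prod_iY_i\ge e^{\kappa n})\le2^ne^{-\kappa n}$. Moreover, the probability that $\mathcal G_i$ holds and $d_i\le1/T_*$ for some $i$ is at most $n/T_*$.

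Outside these events, the remaining distances have product at least $e^{-2\kappa n}$. Finally, $(n/2)^{(n-1)/4}e^{-2\kappa n}\ge n^{n/5}$. ∎

### 5.5 Proof of (1) for coarse grids

Let $M$ be exceptional. By Proposition 11, applied to $M$ and to $M^T$, we may assume that all nonzero null vectors on both sides are regular.

Suppose first that the rank is at most $n-2$. Choose a basis of the row space among the rows, in at most $2^n$ ways. The chosen rows determine a regular null vector, and at least two other rows are orthogonal to it. By (14), the probability is at most
$$2^n\left(2L(\log m)^{3n}m^{-n}\right)^2\le e^{-n}m^{-n}.$$

Suppose now that the rank is $n-1$, with primitive right and left null vectors $v$ and $w$. The adjugate of $M$ is $a\,vw^T$ for a nonzero integer $a$. Transposing if necessary, we may assume $\max_j|v_j|\le\max_i|w_i|$.

Delete a row $i$ for which $|w_i|$ is largest. The remaining matrix $A$ has rank $N$ and null vector $v$, and
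$$g=|aw_i|\ge\max_j|v_j|,\qquad\text{so}\qquad\operatorname{vol}A=g|v|\le\sqrt n\,g^2.$$
Hence either $\operatorname{vol}A<n^{n/5}$ or $g\ge n^{n/11}$.

For fixed $i$, Proposition 14 and Lemma 15 bound the probability of this event by $2e^{-c\kappa n}$. The event depends only on $A$, and the deleted row must still be orthogonal to the regular vector $v$. By (14), the total probability is at most
$$2n\cdot2e^{-c\kappa n}\cdot2L(\log m)^{3n}m^{-n}\le e^{-n}m^{-n},$$
because $c\sqrt{\log m}\ge3\log\log m+2$ for $m\ge m_0$. Together with Lemma 4 and Section 3, this proves Theorem 1. ∎

## 6 The efficacy of arithmetic filters

We first prove Theorem 3. For $m<m_0$ it is trivial, once $C$ is large enough.

Let $m\ge m_0$. The bound (13) with $\ell=1$ also holds for $2\le n<n_0$. Indeed, (5), (6) and Lemma 8 do not need $n$ to be large. By (5) and (6), a vector with breaking scale $T$ satisfies $\int_{1/2}^Tf_u\ge1/m$. The first computation for type (c) then applies with $1/2$ in place of $T_1$, since $\sqrt n$ is bounded.

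If $s_{\min}(M)\le\varepsilon m$, some row is within $\varepsilon m\sqrt n$ of the span of the others. Fix this row, at the cost of a factor $n$. Let $u$ be a unit vector orthogonal to the other rows, chosen as a function of them. By (7),
$$\Pr\left(|x\cdot u|\le\varepsilon m\sqrt n\right)\le2L\sqrt n\,\varepsilon+\frac{2L}m\,\mathbb E\frac1{T(u)}.$$
By (13), each of the at most $2n\log m$ scales $T\le m^n$ contributes at most $m(C\log m/m)^n$ to the expectation. The larger scales contribute at most $m^{-n}$. Theorem 3 follows. ∎

The sign of $\det M$ is unchanged by every perturbation of operator norm less than $s_{\min}(M)$. It is therefore natural to say that a filter has *resolution* $\varepsilon$ if it succeeds whenever $s_{\min}(M)>\varepsilon m$. On the other hand, a correct filter with a positive threshold must fail when $\det M=0$.

For $b$-bit coordinates, a correct filter with a positive threshold and resolution $2^{-p}$ thus satisfies
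$$c\,n^2\,2^{-bn}\le\Pr(\text{failure})\le Cn^{3/2}\,2^{-p}+(Cb)^{n+1}\,2^{-bn}.$$
The bound of [3] stops improving at the order $2^{-b}$. Ours continues to improve in proportion to $2^{-p}$, until $p$ is about $n(b-\log_2b)-O(n)$. No accuracy brings the failure probability below the order $n^22^{-bn}$.

## 7 Summary of results and conclusions

The probability that the which-side predicate is degenerate behaves as follows.

| range | $m^nP(n,m)$ | source |
|---|---|---|
| all $n,m\ge2$ | between $cn^2+(c/\sqrt n)^n\log m$ and $Cn^2+(C/\sqrt n)^n\log m$ | Theorem 1, Corollary 2 |
| $m_0\le m\le\exp(n^{n/3})$ | $E(n,m)+O(e^{-cn})$ | Theorem 1 |
| $2\le m<m_0$, $n\to\infty$ | $(1+o(1))E(n,m)$ | [5] |

For $b$-bit integers with $1\le b\le n^{n/3}$, we have, uniformly as $n\to\infty$,
$$\Pr(\det M=0)=(1+o(1))\,n^2\left(1+(1-2^{-b})^n\right)2^{-bn}.$$
The leading coefficient passes from $n^2$ to $2n^2$ as $b$ crosses $\log_2n$. Katznelson's logarithm takes over only when $b=n^{n/2}e^{O(n)}$.

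The constants, and $m_0$ in particular, are very large. The results describe orders of growth, and do not replace the numerical estimates of [3] in low dimension. The coefficient of $\log m$ is determined only to within a factor $C^n$, and we do not claim that the logarithmic factors in Theorem 3 are necessary.
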